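\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lone}{\mathrm{L}^1}
\newcommand{\Proj}{\mathcal{P}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{Int}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\title[Convergence to the nonlocal mesa]{A short proof of convergence to the mesa for the nonlocal one-phase Stefan problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

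\begin{document}

\begin{abstract}
Br\"andle, Chasseigne and Quir\'os showed that solutions of the nonlocal
one-phase Stefan problem converge for large times to a mesa, described through
an obstacle problem. We give an elementary, self-contained proof which treats
all dimensions and all nonnegative integrable data at once. It rests on one
linear estimate for functions that vanish outside a set of finite measure. The
same estimate shows that the obstacle problem is always solvable, a point left
open in dimensions one and two, and that the convergence is exponentially fast.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the large time behavior of the problem
\begin{equation}\label{eq:stefan}
\left\{
\begin{aligned}
&\partial_tu=J*v-v,\quad v=(u-1)_+&&\text{in }\R^N\times(0,\infty),\\
&u(\cdot,0)=f\ge0&&\text{in }\R^N,
\end{aligned}
\right.
\end{equation}
proposed by Br\"andle, Chasseigne and Quir\'os \cite{BCQ} as a model for the
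melting of ice. Here $u$ is the enthalpy, $v$ is the temperature and $f$ is
integrable. The kernel $J$ is a continuous probability density, supported in
the closed ball of radius $R_J$ centered at the origin. In \cite{BCQ} it is also
radial, which we shall not need.

\medskip
\noindent\textsc{Long-time behavior --} The limit profile is described by the
\emph{nonlocal obstacle problem}: find a nonnegative $w\in\Lone(\R^N)$ such that
\begin{equation}\label{eq:OP}\tag{OP}
0\le f+J*w-w\le1,\qquad (f+J*w-w-1)\,w=0\qquad\text{a.e.}
\end{equation}
The function $\Proj f=f+J*w-w$ is called the \emph{mesa} of $f$. The result that
we take as the main theorem of \cite{BCQ} (Theorems 5.3, 5.4, 5.6 and
Corollary~5.5 there) says the following. Problem \eqref{eq:OP} has at most one
solution. It has one, and $u(t)\to\Proj f$ in $\Lone(\R^N)$, in two cases:
\begin{itemize}
\item[$(i)$] $N\ge3$;
\item[$(ii)$] $J$ is radially nonincreasing, and $f$ lies below a continuous,
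integrable, radial and strictly decreasing function.
\end{itemize}
On these data $\Proj$ is an $\Lone$-contraction. Once it is extended by density,
$u(t)\to\Proj f$ holds for every nonnegative integrable $f$. Whether the
extension still comes from a solution of \eqref{eq:OP} is left open in
\cite[Section~5.3]{BCQ}.

We prove all of this, and show that \eqref{eq:OP} is solvable without $(i)$ or
$(ii)$; see Theorem~\ref{thm:main}. We also obtain, in Corollary~\ref{cor:rate},
\[
\|u(t)-\Proj f\|_{\Lone(\R^N)}\le2\|(f-1)_+\|_{\Lone(\R^N)}\,\e^{1-t/\Lambda},
\]
where $\Lambda$ depends only on $J$ and on the mass of $f$.

\medskip
\noindent\textsc{The earlier proof --} The difficulty is to show that
$w(t)=\int_0^tv(s)\ds$ stays bounded in $\Lone(\R^N)$. In case $(i)$, this is
done in \cite{BCQ} by comparison with the nonlocal heat equation. A heat kernel
estimate gives the decay rate $t^{-N/2}$, which is integrable only if $N\ge3$.
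In case $(ii)$, a theory of continuous solutions and a study of radial free
boundaries confine the water to a fixed ball, where the decay of the Dirichlet
problem can be quoted. General data are then reached through the
$\Lone$-contraction property of \eqref{eq:stefan}, itself proved by
regularization and compactness. The only later treatment that we know, by
Chasseigne and Sastre-G\'omez \cite{CS} for two phases, follows the same route
and keeps the restriction in low dimensions.

\medskip
\noindent\textsc{The present proof --} None of these tools is needed. We freeze
time and use two facts about $w=w(t)$:
\[
w\le J*w+f,\qquad |\{w>0\}|\le\int_{\R^N}f.
\]
A sufficiently high convolution power of $J$ is positive on a ball of larger
volume than $\{w>0\}$. Hence it sends a fixed fraction of the mass of $w$ outside
this set, whatever its shape and location. Iterating the first inequality then
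bounds $w$. The same estimate, applied to two other functions, yields uniqueness
for \eqref{eq:OP} and the exponential rate.

\medskip
\noindent\textsc{Related work --} From \cite{BCQ} we take the use of the Baiocchi
variable $w$, the retention property, the passage to the limit once $w$ is
bounded, and the sign argument behind uniqueness. The bound on the volume of the
water also appears there, in the proof of Corollary~3.11. Iterating a kernel
until it is positive on a large ball is a known device. Felsinger, Kassmann and
Voigt use it to prove a nonlocal Poincar\'e--Friedrichs inequality in bounded
domains \cite[Lemma~2.7]{FKV}; see also Foghem \cite[Section~7]{F}. In
probabilistic terms it is the classical way to bound the mean exit time of a
random walk. Our contribution is to observe that this device, applied to $w$
with only the volume bound, replaces the whole decay theory.

For the fractional Laplacian, exponential convergence of the enthalpy was proved
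by Chu, Kim, Kim and Nam \cite[Theorem~1.2]{CKKN}. They use probabilistic methods,
in the transient case and for a class of bounded, compactly supported data.

\medskip
\noindent\textsc{Notation --} We write $\|\cdot\|_q$ for the norm of
$\mathrm{L}^q(\R^N)$, $\Lone_+$ for the set of nonnegative functions in
$\Lone=\Lone(\R^N)$, and $|E|$ for the Lebesgue measure of $E$. Relations between
functions hold almost everywhere, and supports are those of the associated
distributions. We often use that $\int J*g=\int g$ for $g\in\Lone$.

\medskip
\noindent\textsc{Organization of the paper --} Section~\ref{sect:basic} collects
the few properties of solutions that we need. The main theorem is proved in
Section~\ref{sect:asymptotic}. Section~\ref{sect:mushy}, which plays no part in
that proof, recovers the localization of the water and the creation of mushy
regions.

\section{Basic theory of the model}\label{sect:basic}

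\subsection{$\Lone$ theory}
We use the same notion of solution as \cite{BCQ}.

\begin{definition}
A solution of \eqref{eq:stefan} with datum $f\in\Lone$ is a function
$u\in\mathrm{C}([0,\infty);\Lone)$ such that, with $v=(u-1)_+$,
\begin{equation}\label{eq:integral}
u(t)=f+\int_0^t\big(J*v(s)-v(s)\big)\ds\qquad\text{for all }t\ge0.
\end{equation}
\end{definition}

The map $u\mapsto J*(u-1)_+-(u-1)_+$ sends $\Lone$ into itself and has Lipschitz
constant at most $2$. An ordinary differential equation in a Banach space with a
globally Lipschitz right-hand side has a unique global solution for each initial
value \cite[Theorem~7.3]{B}. Hence so does \eqref{eq:stefan}.

The Baiocchi variable $w(t)=\int_0^tv(s)\ds$ belongs to $\Lone_+$ and is
nondecreasing in $t$. By \eqref{eq:integral},
\begin{equation}\label{eq:uw}
u(t)=f+J*w(t)-w(t),\qquad\text{and therefore}\qquad\int u(t)=\int f.
\end{equation}
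Since $v$ and $J*v$ are integrable on $\R^N\times(0,T)$ for every $T$, Fubini's
theorem allows us to compute the time integrals above pointwise, for almost every
$x$. We work with the resulting representatives of $u$ and $w$. Thus, for almost
every $x$, the function $u(x,\cdot)$ is locally absolutely continuous and
satisfies the equation at almost every time.

\subsection{Retention}
Ice can only gain energy, so melted points stay melted.

\begin{lemma}\label{lem:retention}
Let $f\in\Lone_+$. Then $\min(u,1)=u-v$ is nondecreasing in time. Consequently,
$\|v(t)\|_1$ is nonincreasing and, for every $t\ge0$,
\[
u(t)\ge0,\qquad u(t)\ge1\ \text{ on }\{w(t)>0\},\qquad|\{w(t)>0\}|\le\|f\|_1.
\]
\end{lemma}

\begin{proof}
For almost every $x$, the chain rule for absolutely continuous functions gives
\[
\partial_t\min(u,1)=\mathbf{1}_{\{u<1\}}\,\partial_tu
=\mathbf{1}_{\{u<1\}}\,J*v\ge0.
\]
In particular $u(t)\ge\min(f,1)\ge0$, and $\|v(t)\|_1=\int f-\int\min(u(t),1)$
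does not increase. If $w(x,t)>0$, then $u(x,s)>1$ for some $s<t$, whence
$u(x,t)\ge1$. It follows that $|\{w(t)>0\}|\le\int u(t)=\|f\|_1$.
\end{proof}

\section{Asymptotic behavior}\label{sect:asymptotic}

\subsection{An estimate on sets of finite measure}
The following lemma is the key step. The set $\{z>0\}$ in it may be unbounded.

\begin{lemma}\label{lem:key}
For every $M\ge0$ there is a constant $\Lambda=\Lambda(J,M)>0$ with the following
property. If $z,g\in\Lone_+$ satisfy
\[
z\le J*z+g\qquad\text{and}\qquad|\{z>0\}|\le M,
\]
then $\|z\|_1\le\Lambda\|g\|_1$.
\end{lemma}

\begin{proof}
Let $J_k=J*\dots*J$ ($k$ factors), which is a continuous probability density.
Since $J$ is positive on some open ball $B_r(a)$, the function $J_k$ is positive
on $B_r(a)+\dots+B_r(a)=B_{kr}(ka)$. Fix $k$ so large that this ball contains a
closed ball $B$ with $|B|=M+1$, and let $\delta=\min_BJ_k>0$. Both $k$ and
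$\delta$ depend only on $J$ and $M$.

Every translate of $\Omega=\{z>0\}$ misses a part of $B$ of measure at least $1$.
Hence
\[
\int_\Omega J_k(x-y)\dx\le1-\delta\qquad\text{for all }y\in\R^N.
\]
Using the inequality $z\le J*z+g$ repeatedly, we get
\[
z\le J_k*z+\big(g+J_1*g+\dots+J_{k-1}*g\big).
\]
Integration over $\Omega$ and Fubini's theorem give
$\|z\|_1\le(1-\delta)\|z\|_1+k\|g\|_1$. So we may take $\Lambda=k/\delta$.
\end{proof}

\subsection{The obstacle problem}
Uniqueness and contraction come from a single pointwise inequality.

\begin{proposition}\label{prop:OP}
For $i=1,2$, let $w_i$ solve \eqref{eq:OP} with datum $f_i\in\Lone_+$, where
$\|f_i\|_1\le M$, and let $p_i=f_i+J*w_i-w_i$. Then
\[
\|(p_1-p_2)_+\|_1\le\|(f_1-f_2)_+\|_1,\qquad
\|(w_1-w_2)_+\|_1\le\Lambda(J,M)\,\|(f_1-f_2)_+\|_1.
\]
\end{proposition}

\begin{proof}
Where $w_1>w_2$ we have $p_1=1\ge p_2$, and where $w_2>w_1$ we have
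$p_2=1\ge p_1$. So the two terms on the left of
\[
(p_1-p_2)+(w_1-w_2)=(f_1-f_2)+J*(w_1-w_2)
\]
never have opposite signs. Taking positive parts, and writing $z=(w_1-w_2)_+$,
\[
(p_1-p_2)_++z\le(f_1-f_2)_++J*z.
\]
Integration gives the first estimate. Lemma~\ref{lem:key} gives the second,
because $|\{z>0\}|\le|\{p_1=1\}|\le\int p_1=\int f_1\le M$.
\end{proof}

\subsection{Convergence to the mesa}
We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $N\ge1$, $f\in\Lone_+$, and let $u$ be the solution of \eqref{eq:stefan}.
Then \eqref{eq:OP} has exactly one solution, namely
$w_\infty=\int_0^\infty v(s)\ds$, and
\[
u(t)\to\Proj f:=f+J*w_\infty-w_\infty\quad\text{in }\Lone(\R^N)
\quad\text{as }t\to\infty.
\]
Moreover, $\|\Proj f_1-\Proj f_2\|_1\le\|f_1-f_2\|_1$ for all
$f_1,f_2\in\Lone_+$.
\end{theorem}

\begin{proof}
\textsc{Convergence.} Let $M=\|f\|_1$. By \eqref{eq:uw} and
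Lemma~\ref{lem:retention}, we have $w(t)\le J*w(t)+f$ and $|\{w(t)>0\}|\le M$.
Lemma~\ref{lem:key} yields
\begin{equation}\label{eq:bound}
\int_0^t\|v(s)\|_1\ds=\|w(t)\|_1\le\Lambda M\qquad\text{for all }t\ge0.
\end{equation}
By monotone convergence, $w(t)\to w_\infty$ in $\Lone$. By \eqref{eq:uw}, $u(t)$
converges in $\Lone$ to $p=f+J*w_\infty-w_\infty$.

\smallskip
\noindent\textsc{Identification of the limit.} Since $u(t)\ge0$, we have $p\ge0$.
Next, $\|v(t)\|_1$ tends to $\|(p-1)_+\|_1$, and this limit must vanish by
\eqref{eq:bound}. Thus $p\le1$. For each integer $n\ge1$ and all $t\ge n$, we have
$u(t)\ge1$ on $\{w(t)>0\}\supset\{w(n)>0\}$. Hence $p=1$ on
$\bigcup_n\{w(n)>0\}=\{w_\infty>0\}$, and $w_\infty$ solves \eqref{eq:OP}.

Uniqueness and the contraction property follow from Proposition~\ref{prop:OP},
applied with the indices in both orders.
\end{proof}

\begin{remark}
Our operator $\Proj$ is continuous on $\Lone_+$ and agrees with that of
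\cite{BCQ} in cases $(i)$ and $(ii)$. It is therefore the extension by density
considered there, and Theorem~\ref{thm:main} contains all the statements recalled
in the introduction. Proposition~\ref{prop:OP} shows in addition that the
solutions of \eqref{eq:OP} converge in $\Lone$ whenever the data do. This is the
convergence that was missing in \cite[Section~5.3]{BCQ}.
\end{remark}

\subsection{Rate of convergence}
A rate is obtained by applying Lemma~\ref{lem:key} to the remainder
$w_\infty-w(t)$.

\begin{corollary}\label{cor:rate}
Let $f\in\Lone_+$ and $\Lambda=\Lambda(J,\|f\|_1)$. For every $t\ge0$,
\[
\|u(t)-\Proj f\|_1=2\|v(t)\|_1\le2\|(f-1)_+\|_1\,\e^{1-t/\Lambda}.
\]
\end{corollary}

\begin{proof}
Let $p=\Proj f$ and $m(t)=\|v(t)\|_1$. Since $\min(u(t),1)$ increases to $p$, we
have $u(t)-v(t)\le p\le1$, so that $(u(t)-p)_+=v(t)$. As $u(t)-p$ has zero
integral, the equality follows.

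The function $z=w_\infty-w(t)\ge0$ vanishes outside $\{p=1\}$, a set of measure at
most $\|f\|_1$. By \eqref{eq:uw}, $z-J*z=u(t)-p\le v(t)$. Lemma~\ref{lem:key} gives
\[
E(t):=\int_t^\infty m(s)\ds=\|z\|_1\le\Lambda m(t)=-\Lambda E'(t).
\]
Hence $E(t)\le E(0)\e^{-t/\Lambda}\le\Lambda m(0)\e^{-t/\Lambda}$. Recall that $m$
is nonincreasing. For $t\ge\Lambda$ we get
$\Lambda m(t)\le E(t-\Lambda)\le\Lambda m(0)\e^{1-t/\Lambda}$, and for
$t<\Lambda$ the bound $m(t)\le m(0)$ suffices.
\end{proof}

\section{Free boundaries and mushy regions}\label{sect:mushy}

\subsection{Localization of the supports}
The confinement of the water to a fixed ball, \cite[Lemma~3.9]{BCQ}, was a step
towards the asymptotic result. It now becomes a consequence, and no longer
requires a monotone kernel.

\begin{corollary}
Let $g\in\Lone_+$ satisfy $g\le\theta$ outside some ball, with $\theta<1$. There
is a radius $R$ such that, for every datum $0\le f\le g$ and all $t\ge0$,
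$v(t)=0$ outside $B_R(0)$.
\end{corollary}

\begin{proof}
Let $W$ solve \eqref{eq:OP} with datum $g$. On $\{W>0\}$ we have $1\le g+J*W$. On
the other hand,
\[
(J*W)(x)\le\|J\|_\infty\int_{B_{R_J}(x)}W\to0\qquad\text{as }|x|\to\infty.
\]
So $W$ vanishes outside some ball $B_R(0)$. By Proposition~\ref{prop:OP},
$\int_0^\infty v(s)\ds\le W$. The result follows, since $v$ is nonnegative and
continuous with values in $\Lone$.
\end{proof}

\subsection{Creation of mushy regions}
Following \cite{BCQ}, the mushy region is
$\mathcal{M}(t)=\Int\big(\supp u(t)\setminus\supp v(t)\big)$. For completeness we
describe it for short times. The argument is essentially that of
\cite[Theorem~3.14]{BCQ}, shortened by the use of \eqref{eq:uw}.

\begin{theorem}\label{thm:mushy}
Assume that $\supp J=\overline{B_{R_J}(0)}$. Let $f\in\Lone_+$ be nontrivial, with
$\supp f=\supp(f-1)_+=:K$, and let $t_1=1/(\|J\|_\infty\|(f-1)_+\|_1)$. Then, for
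$0<t\le t_1$,
\[
\supp v(t)=K,\qquad\mathcal{M}(t)=\Int\{0<\dist(\cdot,K)\le R_J\}.
\]
\end{theorem}

\begin{proof}
Let $0<t\le t_1$. Since $\|v(\cdot)\|_1$ is nonincreasing,
$J*w(t)\le t\|J\|_\infty\|v(0)\|_1\le1$. By \eqref{eq:uw}, $u(t)\le1$ outside $K$.
This holds for all such $t$, so outside $K$ we have $v(t)=w(t)=0$ and
$u(t)=J*w(t)$.

Moreover, $\partial_tv=\mathbf{1}_{\{u>1\}}\partial_tu\ge-v$, which gives
$v(t)\ge\e^{-t}(f-1)_+$. Thus $v(t)$ and $w(t)$ have support exactly $K$, and
$K\subset\supp u(t)$. As $J$ and $w(t)$ are nonnegative,
$\supp(J*w(t))=K+\supp J$. We conclude that
$\supp u(t)=\{\dist(\cdot,K)\le R_J\}$.
\end{proof}

\begin{remark}
In \cite{BCQ} the time interval ends at $1/(\|J\|_\infty\|f\|_1)<t_1$, and the
mushy region is written as $\{0<\dist(\cdot,K)<R_J\}$. The two descriptions can
differ only at points at distance exactly $R_J$ from $K$. Such points may belong
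to $\mathcal{M}(t)$: the origin does if $N=1$, $R_J=1$ and
$K=[-2,-1]\cup[1,2]$.
\end{remark}

\section{Conclusion}

To identify the limit of a solution of \eqref{eq:stefan}, one does not have to
locate the water. It is enough to bound its volume, and conservation of energy
does that. This is why the dimension, the shape of the kernel and the behavior of
the datum at infinity play no role in Theorem~\ref{thm:main}.

\end{document}
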